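\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[A short proof of the Apostol-Bernoulli asymptotics]%
{A short proof of the asymptotic expansion of the Apostol-Bernoulli polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Apostol-Bernoulli polynomials, Apostol-Euler polynomials,
Appell sequences, asymptotic estimates}

\subjclass[2020]{Primary 11B68; Secondary 41A60}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Navas, Ruiz and Varona on the
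asymptotic expansion of the Apostol-Bernoulli polynomials $\B_n(z;\lambda)$.
Once the index $n$ is allowed to be negative, the remainders are successive
derivatives of one another, and one Taylor series bounds them all by their
values at the origin. The estimate obtained in this way holds for every $n$
and on the whole complex plane, with a single constant.

The same estimate follows for the Apostol-Euler polynomials $\E_n(z;\lambda)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a complex number $\lambda \neq 0$. The Apostol-Bernoulli polynomials
$\B_n(z;\lambda)$, which go back to~\cite{Ap}, are given for small $t$ by
\begin{equation}
\label{eq:GF}
  g(z,t) = \frac{t e^{zt}}{\lambda e^t-1}
         = \sum_{n=0}^\infty \B_n(z;\lambda)\,\frac{t^n}{n!}.
\end{equation}
Their values $\B_n(\lambda) = \B_n(0;\lambda)$ are the Apostol-Bernoulli
numbers, and for $\lambda = 1$ one recovers the Bernoulli polynomials $B_n(z)$.
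As a function of $t$, $g$ has its poles on the infinite set
$$
  S = \{ a \in \C : a \neq 0,\ \lambda e^a = 1 \},
$$
of which any disk contains only finitely many points. The letter $a$ always
stands for an element of~$S$.

Dilcher~\cite{Dil} proved that the Bernoulli polynomials of even and odd
degree, suitably normalized, tend to $\cos 2\pi z$ and $\sin 2\pi z$ on compact
sets. Navas, Ruiz and Varona extended this to all $\lambda \neq 0$ and to all
orders of approximation. Let $F$ be a finite subset of $S$ such that
\begin{equation}
\label{eq:F}
  |a| < \mu \quad\text{for all } a \in F,
  \qquad\text{where}\quad
  \mu = \min\{ |a| : a \in S \setminus F \}.
\end{equation}
Their main result \cite[Theorem~3]{NRV} says that, for $n \geq 2$ and $z$ in a
compact set $K \subseteq \C$,
\begin{equation}
\label{eq:NRV}
  \frac{\B_n(z;\lambda)}{n!}
  = -\sum_{a \in F} \frac{e^{az}}{a^n}
    + O\left(\frac{e^{\mu|z|}}{\mu^n}\right),
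\end{equation}
with a constant depending on $\lambda$, $F$ and $K$. It says further that, when
$n$ is large in terms of $K$, the constant of the case $z=0$ can be used on all
of~$K$.

The proof in~\cite{NRV} computes the Fourier series of the polynomials, orders
the poles, and bounds the tail of the series to settle the case $z=0$. It then
reaches other values of $z$ through the binomial formula for Appell sequences.
This produces truncated exponential series, whose tails have to be estimated
separately, and that estimate is what brings in~$K$.

Another route to \eqref{eq:NRV} is to apply Darboux's method for meromorphic
functions \cite[Theorem~IV.10]{FS} to $g(z,t)$, with $z$ as a parameter. Methods
of this kind are used for the Fourier series in~\cite{Bayad}, for rescaled
Appell polynomials in~\cite{BSV,BG}, and for $q$-Bernoulli polynomials
in~\cite{EM}. In the present case, integrating over a circle of radius
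$\rho > \mu$ leaves an error $O(e^{\rho|z|}\rho^{-n})$. One again restricts $z$
to $K$ in order to replace $\rho$ by $\mu$, and the assertion about the constant
calls for a further argument.

The aim of this note is to obtain both assertions from one line of computation,
with no Fourier series, exponential tail or contour integral to estimate. Two
ingredients are borrowed. The subtraction of poles in
Section~\ref{sec:numbers} is the classical one of Darboux's method, but we need
it only at $z=0$, where there is no uniformity to check. The idea of passing
from $z=0$ to general $z$ by the Appell property comes from~\cite{NRV}. What we
add is to define the remainder in \eqref{eq:NRV} for \emph{negative} $n$ as
well, and to expand the remainder itself instead of the polynomial. The compact
set then drops out of both the proof and the statement
(Theorem~\ref{thm:main}).

Section~\ref{sec:constant} is a complement. It shows that every constant which
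is valid for the numbers, including the least one, is valid on $K$ for
large~$n$. Section~\ref{sec:Euler} treats the Apostol-Euler polynomials. None of
the proofs relies on a result of the works just cited.

\section{Estimates for $\B_n(\lambda)$}\label{sec:numbers}

Let $F$ and $\mu$ be as in \eqref{eq:F}, so that $F$ consists exactly of the
poles of modulus less than~$\mu$. Put $b_n(z) = \B_n(z;\lambda)/n!$ for
$n \geq 0$ and $b_n(z) = 0$ for $n<0$. For every $n \in \Z$, define
\begin{equation}
\label{def:R}
  R_n(z) = b_n(z) + \sum_{a \in F} \frac{e^{az}}{a^n},
  \qquad
  r_n = \mu^n R_n(0).
\end{equation}

\begin{prop}
\label{prop:numbers}
For every $\rho > 0$,
\begin{equation}
\label{eq:numbers}
  b_n(0) + \sum_{|a| \leq \rho} \frac{1}{a^n} = o(\rho^{-n}),
  \qquad n \to +\infty.
\end{equation}
Consequently, the two-sided sequence $(r_n)_{n \in \Z}$ is bounded.
\end{prop}

\begin{proof}
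Each pole $a$ of $g(0,t)$ is simple, with residue $a/(\lambda e^a) = a$. Hence
$$
  g(0,t) + \sum_{|a| \leq \rho} \frac{a}{a-t}
$$
extends holomorphically to a disk about $0$ of radius greater than~$\rho$. Its
Taylor series converges at $t=\rho$, so its terms there tend to zero, which
is~\eqref{eq:numbers}. Taking $\rho=\mu$, we see that
$r_n = -\sum_{|a|=\mu} (\mu/a)^n + o(1)$ is bounded for $n \geq 0$. For $n<0$ we
have $r_n = \sum_{a \in F} (a/\mu)^{|n|}$, whose modulus is at most~$\#F$.
\end{proof}

\section{Estimates for $\B_n(z;\lambda)$ on the complex plane}\label{sec:plane}

By Proposition~\ref{prop:numbers}, the quantity
$$
  C = \sup_{n \in \Z} |r_n|
$$
is finite. It depends only on $\lambda$ and $F$, and by its definition it is an
order constant in \eqref{eq:NRV} for the Apostol-Bernoulli numbers. The same
constant works everywhere.

\begin{theorem}
\label{thm:main}
Let $\lambda \neq 0$, and let $F$ and $\mu$ satisfy~\eqref{eq:F}. Then, for all
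$n \geq 0$ and all $z \in \C$,
\begin{equation}
\label{eq:main}
  \left| \frac{\B_n(z;\lambda)}{n!} + \sum_{a \in F} \frac{e^{az}}{a^n} \right|
  \leq C\,\frac{e^{\mu|z|}}{\mu^n}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\partial g/\partial z = t g$, we have $b_n' = b_{n-1}$, and therefore
$R_n' = R_{n-1}$, for every $n \in \Z$. The Taylor series of the entire function
$R_n$ now gives
\begin{equation}
\label{eq:Taylor}
  \mu^n |R_n(z)|
  = \mu^n \left| \sum_{k=0}^\infty R_{n-k}(0)\,\frac{z^k}{k!} \right|
  \leq \sum_{k=0}^\infty |r_{n-k}|\,\frac{(\mu|z|)^k}{k!}
  \leq C e^{\mu|z|},
\end{equation}
as claimed.
\end{proof}

Thus \eqref{eq:NRV} holds with one constant for the numbers and the polynomials,
and it is not necessary to confine $z$ to a compact set or to take $n$ large.

\begin{remark}
The negative indices have a natural meaning. By the residue theorem, $R_n(z)$ is
the coefficient of $t^n$ in the Laurent series of $g(z,t)$ on the annulus just
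inside the circle $|t|=\mu$. The terms with $k>n$ in \eqref{eq:Taylor} make up
the exponential tails which are treated separately in~\cite{NRV}. In the present
notation they obey the same bound as all the other terms.
\end{remark}

\begin{example}[Bernoulli polynomials]
\label{ex:Bernoulli}
Take $\lambda=1$, $F=\{\pm 2\pi i\}$ and $\mu=4\pi$. Then $|r_n| \leq 2$ for
$n<0$, $r_0=3$, $r_1=-2\pi$, and $r_n=0$ for odd $n \geq 3$. For even
$n \geq 2$, Euler's formula for $\zeta(n)$ gives
$$
  |r_n| = 2\sum_{k=2}^\infty \left(\frac{2}{k}\right)^n
  \leq 8\left(\frac{\pi^2}{6}-1\right) < 2\pi.
$$
Hence $C=2\pi$, and Dilcher's limits take the explicit form
$$
  \left| \frac{(2\pi)^n}{2 \cdot n!}\,B_n(z)
         + \cos\left(2\pi z - \frac{n\pi}{2}\right) \right|
  \leq \frac{\pi e^{4\pi|z|}}{2^n},
  \qquad n \geq 0,\ z \in \C,
$$
with equality for $n=1$, $z=0$.
\end{example}

\section{The order constant}\label{sec:constant}

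An order constant is not unique, and Example~\ref{ex:Bernoulli} shows that a
number smaller than $C$ may serve at $z=0$ for all $n \geq 2$. The strongest
reading of the last assertion of \cite[Theorem~3]{NRV} is that \emph{any} such
number $c$ serves on $K$ for large~$n$. (The argument printed there adds two
errors, each at most $c\,e^{\mu|z|}\mu^{-n}$, and so leads to~$2c$.) This
reading also follows from \eqref{eq:Taylor}, as soon as we know that one of the
inequalities $|r_n| \leq c$ is strict.

\begin{lemma}
\label{lem:strict}
The sequence $|r_n|$ is not eventually constant as $n \to +\infty$.
\end{lemma}

\begin{proof}
Choose $\alpha \in S$ with $|\alpha|>\mu$, and let $q=\mu^2/|\alpha|^2<1$ and
$T=\{ a : \mu \leq |a| \leq \mu/q \}$, a finite set containing~$\alpha$. By
\eqref{eq:numbers} with $\rho=\mu/q$, we have
$r_n = -\sum_{a \in T} (\mu/a)^n + o(q^n)$. If $|r_n|=c$ for all large $n$,
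multiplying by the conjugate gives
$$
  \sum_{a,a' \in T} \left(\frac{\mu^2}{a\,\overline{a'}}\right)^n
  - c^2 \cdot 1^n = o(q^n).
$$
The left side is a finite combination of geometric sequences $w^n$, in which
$q^n$ has a positive integer coefficient, because of the pair $a=a'=\alpha$. For
each ratio $w \neq q$ that occurs, apply the operation
$u_n \mapsto u_{n+1}-wu_n$ to both sides. The left side becomes a nonzero
multiple of $q^n$ and the right side remains $o(q^n)$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:constant}
Suppose that $|R_n(0)| \leq c\,\mu^{-n}$ for all $n \geq n_0$. Then there are
constants $j$ and $A$, independent of $n$ and $z$, such that
$$
  |R_n(z)| \leq c\,\frac{e^{\mu|z|}}{\mu^n}
  \qquad\text{whenever}\quad n \geq j + A|z|.
$$
In particular, this holds on any given compact set for all large~$n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:strict}, $C>0$ and there is $j \geq n_0$ with
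$\varepsilon = c-|r_j| > 0$. Let $A=(1+C/\varepsilon)\mu$, $x=\mu|z|$ and
$m=n-j$, so that the hypothesis on $n$ reads $m \geq (1+C/\varepsilon)x$. In
\eqref{eq:Taylor}, the factor $|r_{n-k}|$ is at most $c$ for $k<m$, equals
$c-\varepsilon$ for $k=m$, and is at most $C$ for $k>m$. Therefore
$$
  \mu^n |R_n(z)|
  \leq c e^x - \varepsilon\,\frac{x^m}{m!} + C \sum_{k>m} \frac{x^k}{k!}.
$$
For $k>m$, the term $x^k/k!$ is at most $\varepsilon/(C+\varepsilon)$ times the
preceding one. Summing a geometric series, we find
$\sum_{k>m} x^k/k! \leq (\varepsilon/C)\,x^m/m!$, and the result follows.
\end{proof}

\section{The Apostol-Euler polynomials}\label{sec:Euler}

For $\lambda \neq 0,-1$, the Apostol-Euler polynomials are given by
$$
  \frac{2e^{zt}}{\lambda e^t+1}
  = \sum_{n=0}^\infty \E_n(z;\lambda)\,\frac{t^n}{n!}.
$$
Multiplying by $-t/2$ produces \eqref{eq:GF} with $-\lambda$ in place
of~$\lambda$. Hence, as noted in \cite[Lemma~2]{NRV},
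$$
  \frac{\E_n(z;\lambda)}{2 \cdot n!} = -\frac{\B_{n+1}(z;-\lambda)}{(n+1)!},
$$
and Theorem~\ref{thm:main} can be restated as follows.

\begin{corollary}
Let $\lambda \neq 0,-1$, and let $F$, $\mu$ and $C$ be as in
Theorem~\ref{thm:main} for the parameter~$-\lambda$. Then, for all $n \geq 0$
and all $z \in \C$,
$$
  \left| \frac{\E_n(z;\lambda)}{2 \cdot n!}
         - \sum_{a \in F} \frac{e^{az}}{a^{n+1}} \right|
  \leq C\,\frac{e^{\mu|z|}}{\mu^{n+1}}.
$$
\end{corollary}

\begin{thebibliography}{9}

\bibitem{Ap}
T. M. Apostol,
On the Lerch zeta function,
\textit{Pacific J. Math.}
\textbf{1} (1951), 161--167.

\bibitem{BSV}
J. F. Barbero G., J. Salas and E. J. S. Villase\~nor,
On the asymptotics of the rescaled Appell polynomials,
arXiv:1903.08540.

\bibitem{Bayad}
A. Bayad,
Fourier expansions for Apostol-Bernoulli, Apostol-Euler and Apostol-Genocchi
polynomials,
\textit{Math. Comp.}
\textbf{80} (2011), 2219--2221.

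\bibitem{BG}
R. P. Boyer and W. M. Y. Goh,
Appell polynomials and their zero attractors,
arXiv:0809.1266.

\bibitem{Dil}
K. Dilcher,
Asymptotic behaviour of Bernoulli, Euler, and generalized Bernoulli polynomials,
\textit{J. Approx. Theory}
\textbf{49} (1987), 321--330.

\bibitem{EM}
S. Z. H. Eweis and Z. S. I. Mansour,
A determinant approach for generalized $q$-Bernoulli polynomials and asymptotic
results,
arXiv:2307.04373.

\bibitem{FS}
P. Flajolet and R. Sedgewick,
\textit{Analytic Combinatorics},
Cambridge University Press, Cambridge, 2009.

\bibitem{NRV}
L. M. Navas, F. J. Ruiz and J. L. Varona,
Asymptotic estimates for Apostol-Bernoulli and Apostol-Euler polynomials,
\textit{Math. Comp.}
\textbf{81} (2012), 1707--1722.
Statements are numbered as in arXiv:1102.1493.

\end{thebibliography}
\end{document}
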